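# A short proof that the backward Ricci flow on homogeneous three-manifolds is generically sub-Riemannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Saloff-Coste, with Guckenheimer in the case of $\widetilde{\mathrm{SL}}(2,\mathbb R)$, proved that the backward Ricci flow of a generic left-invariant metric on a nonabelian unimodular three-dimensional Lie group converges, after rescaling, to a sub-Riemannian geometry. We give a short proof for all five groups at once. It consists of one exponential estimate and the observation that a planar flow expands area on a triangle. A supplement, not needed for this proof, gives an explicit equation for the exceptional metrics.

## 1. Introduction

Let $G$ be one of the groups $\mathrm{SU}(2)$, $\widetilde{\mathrm{SL}}(2,\mathbb R)$, $E(1,1)=\mathrm{Sol}$, $\widetilde{E(2)}$, or the Heisenberg group. Its left-invariant metrics form an open convex cone $\mathcal M\subset\mathbb R^6$. For $g_0\in\mathcal M$, let $g(t)\in\mathcal M$, $-T_b<t<T_f$, be the maximal solution of the normalized Ricci flow
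$$\partial_tg=-2\,\mathrm{Rc}+\tfrac23Rg,\qquad g(0)=g_0 .$$

Let $M$ be any Riemannian manifold, compact or not, with Riemannian universal cover $(G,g_0)$. The solution is analytic in $t$, and its Taylor coefficients at $0$ are tensors naturally associated with $g_0$. So it is invariant under all isometries of $g_0$ and descends to $M$. Let $d(t)$ be its distance function on $M$.

As in [CGS], a locally homogeneous metric on $M$ is *generic* if it descends from a generic element of $\mathcal M$.

**Theorem 1** ([CS, Theorem 1.1], completed in [CGS]). *There is an open dense set $\mathcal U\subset\mathcal M$ of full measure such that the following holds for $g_0\in\mathcal U$. The time $T_b$ is finite. As $t\to-T_b$, the distances $(T_b+t)^{-1/8}d(t)$ converge, uniformly on compact subsets of $M\times M$, to a sub-Riemannian distance $d_*$. The tangent cone of $(M,d_*)$ at every point is the Heisenberg group with its standard sub-Riemannian metric.*

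### Previous proofs

Isenberg and Jackson [IJ] analyzed the forward flow. Cao and Saloff-Coste [CS] treated the backward flow group by group, in thirteen lemmas, and remarked that a single argument for all cases seemed unlikely.

They left open the genericity statement for $\widetilde{\mathrm{SL}}(2,\mathbb R)$. Cao, Guckenheimer and Saloff-Coste [CGS] proved it by combining the asymptotics of [CS] with the stable manifold theorem. They showed that the exceptional metrics on this group form a hypersurface.

Glickenstein and Payne [GP] placed all five groups in one planar system and described the flow up to isometry and scaling. They use phase-plane analysis, the stable manifold theorem and the Hartman–Grobman theorem. Our system (3) below is theirs, with time reversed.

### What is new

The contribution is the proof, whose dynamical part has two steps.

1. One inequality, which we call *dominance*, gives the finiteness of $T_b$ and the sharp asymptotics of the metric, whatever the group (Lemma 1).
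2. Apart from metrics with a repeated Milnor constant, an orbit that never reaches dominance is trapped in a triangle. The flow expands area there, so the trapped set is null (Lemmas 2 and 3).

The proof needs no linearization, no invariant manifold theory and no information about the limits of exceptional orbits. It uses no result from [CS], [CGS] or [GP]. Beyond textbook analysis, we cite only Milnor's curvature formula and the Chow–Rashevskii and Mitchell theorems.

Sections 2–5 prove Theorem 1. Section 6 is a supplement that determines the exceptional metrics. It recovers the hypersurface of [CGS] and gives a closed equation for it, which I have not seen elsewhere.

## 2. The equations

We use the following result of Milnor [Mil, §4]. Fix an orientation. For $g\in\mathcal M$, the bracket has the form $[X,Y]=L_g(X\times_gY)$ with $L_g$ self-adjoint. We call the eigenvalues $\lambda_i$ of $L_g$ the *Milnor constants* of $g$. In an oriented orthonormal eigenbasis, the Ricci tensor is diagonal and, cyclically,
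$$[e_2,e_3]=\lambda_1e_1,\qquad 2\,\mathrm{Rc}(e_1,e_1)=\lambda_1^2-(\lambda_2-\lambda_3)^2 .$$
Exactly two constants vanish for the Heisenberg group, and at most one for the other groups. We may permute the constants, and reversing the orientation changes all their signs.

Fix such a frame for $g_0$, with dual frame $e^i$. If $A_1A_2A_3=1$, the frame $e_i/\sqrt{A_i}$ shows that
$$\sum_i A_i\,e^i\otimes e^i\quad\text{has Milnor constants}\quad x_i=\lambda_iA_i. \tag{1}$$
The flow preserves diagonal metrics and the volume form. So $g(-\tau)$ has the form (1) for $0\le\tau<T_b$, with $A_i(0)=1$. Subtracting two Ricci eigenvalues gives
$$\frac{d}{d\tau}\log\frac{A_2}{A_1}=-2(x_1-x_2)(x_1+x_2-x_3),$$
and likewise with $2$ and $3$ exchanged.

Suppose $\lambda_1\ne0$. Put
$$u=x_2/x_1,\qquad v=x_3/x_1,\qquad ds=2x_1^2\,d\tau,$$
and write $'$ for $d/ds$. Then
$$\Big(\log\frac{A_2}{A_1}\Big)'=-(1-u)(1+u-v),\qquad \Big(\log\frac{A_3}{A_1}\Big)'=-(1-v)(1+v-u), \tag{2}$$
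and hence
$$u'=-u(1-u)(1+u-v),\qquad v'=-v(1-v)(1+v-u). \tag{3}$$

Conversely, as long as the solution of (3) exists, we recover the $A_i$ from (2) and $A_1A_2A_3=1$, and then $\tau$ by integration. So maximal solutions of (3) correspond to maximal backward flows.

## 3. Dominance gives the asymptotics

Call $x_i$ **dominant** if
$$|x_i|>\max\{|x_j|,\ |x_k|,\ |x_j-x_k|\},\qquad \{i,j,k\}=\{1,2,3\}.$$
Let $\mathcal U$ be the set of $g_0\in\mathcal M$ for which some $x_i$ is dominant at some time $\tau\in[0,T_b)$. This set is open, because the flow and the eigenvalues of $L_g$ depend continuously on the metric.

**Lemma 1.** *If $x_1$ is dominant at some time, then $T_b<\infty$, and there are $\eta_2,\eta_3>0$ such that, as $\tau\to T_b$,*
$$|\lambda_1|A_1\sim\tfrac{\sqrt6}{4}(T_b-\tau)^{-1/2},\qquad A_j\sim\eta_j(T_b-\tau)^{1/4}\quad(j=2,3). \tag{4}$$

*Proof.* Measure $s$ from that time. Dominance of $x_1$ says exactly that the four factors
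$$1-u,\qquad 1-v,\qquad 1+u-v,\qquad 1+v-u$$
and the numbers $1+u$, $1+v$ are positive at the starting point $(u_0,v_0)$. So the four factors are positive at each corner of the possibly degenerate rectangle $B$ with corners $(0,0)$, $(u_0,0)$, $(0,v_0)$, $(u_0,v_0)$. Being affine, they are at least some $\delta>0$ on $B$.

While the factors are positive, (3) moves $u$ and $v$ monotonically toward $0$ without changing their signs. The orbit therefore stays in $B$, exists for all $s\ge0$, and satisfies $|u|,|v|\le e^{-\delta^2s}$.

Both right-hand sides in (2) are now $-1+O(e^{-\delta^2s})$. So $e^sA_j/A_1$ has a finite positive limit for $j=2,3$. Since $A_1A_2A_3=1$, there are constants $a_i>0$ with
$$A_1\sim a_1e^{2s/3},\qquad A_2\sim a_2e^{-s/3},\qquad A_3\sim a_3e^{-s/3}.$$
Consequently
$$T_b-\tau=\int_s^\infty\frac{d\tilde s}{2\lambda_1^2A_1(\tilde s)^2}\sim\frac{3}{8\lambda_1^2A_1(s)^2}.$$
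The integral is finite, and (4) follows. ∎

## 4. Almost every metric reaches dominance

In this section, choose the orientation and the numbering so that
$$\lambda_1\ge\lambda_2\ge\lambda_3,\qquad\lambda_1>0,\qquad\lambda_2\ge0. \tag{5}$$
Let
$$\Delta=\{(u,v):\ u\le1,\ \ v\ge-1,\ \ u-v\ge1\}$$
be the triangle with vertices $(0,-1)$, $(1,-1)$ and $(1,0)$. Let $K$ be the set of points whose orbit under (3) lies in $\Delta$ for all $s\ge0$.

**Lemma 2.** *If $\lambda_1>\lambda_2$ and $g_0\notin\mathcal U$, then the initial point $(u,v)$ lies in $K$.*

*Proof.* Initially $0\le u<1$ and $v<1$. This persists, because the lines $u=0$, $u=1$ and $v=1$ are invariant. If the orbit is ever outside $\Delta$, then at that time either $u-v<1$ or $v<-1$. In the first case $|u|,|v|,|u-v|<1$, so $x_1$ is dominant. In the second case $|v|>\max\{1,u,1-u\}$, so $x_3$ is dominant. ∎

**Lemma 3.** *The set $K$ has zero area.*

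*Proof.* The divergence of the vector field (3) is
$$3u^2+3v^2-4uv+u+v-2=\tfrac52\big((u-v)^2-1\big)+\tfrac12(1+u+v)^2 .$$
On $\Delta$ this is nonnegative, and it vanishes only at $(0,-1)$.

The set $K$ is compact. The time-one map $\Phi$ of (3) is defined near $K$, is a diffeomorphism onto its image, and satisfies $\Phi(K)\subset K$. By Liouville's formula, $\det D\Phi$ is the exponential of the integral of the divergence along the orbit. So $\det D\Phi>1$ on $K\setminus\{(0,-1)\}$. But
$$\int_K\det D\Phi=\operatorname{area}\Phi(K)\le\operatorname{area}K<\infty .$$
Hence $\operatorname{area}K=0$. ∎

This use of the divergence is in the spirit of Bendixson's criterion for excluding periodic orbits.

**Corollary.** *The open set $\mathcal U$ has full measure in $\mathcal M$. In particular, it is dense.*

*Proof.* If two Milnor constants vanish, the third is dominant, so $\mathcal U=\mathcal M$.

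Otherwise, (1) shows that there are metrics for which $|\lambda_1|,|\lambda_2|,|\lambda_3|$ are distinct. The set $\mathcal M'$ of such metrics is open and has full measure, since its complement is the zero set of the discriminant of $L_g^2$, a nonzero analytic function of $g$.

If one constant vanishes, then on $\mathcal M'$ the constant of largest absolute value is dominant.

If none vanishes, the map $g\mapsto(u,v)=(\lambda_2/\lambda_1,\lambda_3/\lambda_1)$ is smooth on $\mathcal M'$. It is a submersion, because the variation (1) changes $(u,v)$ to $(uA_2/A_1,\,vA_3/A_1)$. So the preimage of the null set $K$ is null. By Lemma 2, this preimage contains $\mathcal M'\setminus\mathcal U$. ∎

## 5. Proof of Theorem 1

It remains to pass from (4) to distances. We include the classical argument by monotone Riemannian approximation (see [LD]).

Let $g_0\in\mathcal U$, and renumber the frame so that $x_1$ is dominant at some time. By Lemma 1, $T_b<\infty$ and (4) holds. Put $r=(T_b-\tau)^{-1/8}$ and, for $n>0$,
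$$h_n=n\,e^1\otimes e^1+\eta_2\,e^2\otimes e^2+\eta_3\,e^3\otimes e^3 .$$
By (4), $n(\tau):=r^2A_1\to\infty$, and
$$(1-o(1))\,h_{n(\tau)}\le r^2g(-\tau)\le(1+o(1))\,h_{n(\tau)} \tag{6}$$
uniformly on $G$.

The dual metrics of $r^2g(-\tau)$ converge to
$$Q=\eta_2^{-1}e_2\otimes e_2+\eta_3^{-1}e_3\otimes e_3 .$$
So $Q$ descends to $M$, and so do the plane field $D=\operatorname{span}(e_2,e_3)$, its $g_0$-unit normal $\pm e_1$, and the complete metrics $h_n$. Let $d_n$ be the distance of $h_n$ on $M$. Let $d_*(p,q)$ be the infimum of the $h_1$-lengths of Lipschitz curves from $p$ to $q$ tangent to $D$.

Since $[e_2,e_3]=\lambda_1e_1$ with $\lambda_1\neq0$, the plane field $D$ is contact. Two standard theorems apply to such a structure.

- By the Chow–Rashevskii theorem [Mon], $d_*$ is finite and induces the topology of $M$.
- By Mitchell's theorem [Mit, Bel], the tangent cone of $d_*$ at each point $p$ is the Carnot group with graded Lie algebra $D_p\oplus T_pM/D_p$.

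This algebra is spanned by an orthonormal pair in $D_p$ and its nonzero central bracket. So the tangent cone is the standard sub-Riemannian Heisenberg group.

Fix $p,q\in M$. As $n\to\infty$, $d_n(p,q)$ increases to a limit $\ell\le d_*(p,q)$. Let $\gamma_n:[0,1]\to M$ be a minimizing $h_n$-geodesic from $p$ to $q$. It is $\ell$-Lipschitz for $d_m$ whenever $m\le n$. By Arzelà–Ascoli, a subsequence converges to a curve $\gamma$ that is $\ell$-Lipschitz for every $d_m$.

Thus, almost everywhere, $h_m(\dot\gamma,\dot\gamma)\le\ell^2$ for all integers $m\ge1$. This forces $\gamma$ to be tangent to $D$ and to have length at most $\ell$. Hence $\ell=d_*(p,q)$.

By Dini's theorem, $d_n\to d_*$ uniformly on compact sets. By (6), the same holds for $r\,d(-\tau)$. Together with the Corollary, this proves Theorem 1. ∎

## 6. Supplement: the exceptional metrics

The alternatives and asymptotics below are those of [CS], and the existence of the hypersurface is due to [CGS]. The addition is equation (7).

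It was suggested by the fact that the Ricci flow on $\mathrm{SU}(2)$ is the Darboux–Halphen system [CGLP, BOP], which Halphen solved by elliptic integrals. We verify directly the identity we need.

**Theorem 2.** *Normalize as in (5). Then $g_0\notin\mathcal U$ exactly in the following two cases.*

**(a)** *$\lambda_1=\lambda_2$ and $\lambda_3\ge0$. Here $T_b=\infty$. The flow is stationary if $\lambda_3\in\{0,\lambda_1\}$. Otherwise $x_1=x_2\sim\frac23\lambda_1\lambda_2\lambda_3\,\tau$.*

**(b)** *$\lambda_1>\lambda_2$, $\lambda_3<0$, and*
$$\int_{1/\lambda_3}^{1/\lambda_1}\frac{z\,dz}{\sqrt{(1-\lambda_1z)(1-\lambda_2z)(1-\lambda_3z)}}=0. \tag{7}$$
*Here $T_b<\infty$ and $x_1\sim-x_3\sim\frac{\sqrt6}{4}(T_b-\tau)^{-1/2}$.*

*Equation (7) is equivalent to $\lambda_3/\lambda_1=\varphi(\lambda_2/\lambda_1)$, where $\varphi$ is analytic on $[0,1)$ and $\varphi(0)=-1$. In particular, the exceptional metrics on $\widetilde{\mathrm{SL}}(2,\mathbb R)$ form an analytic hypersurface.*

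In both cases, the remaining metric coefficient is determined by $A_1A_2A_3=1$.

*Proof.* Adding the equations (2) gives
$$\frac{dx_1}{d\tau}=\tfrac23x_1^3\big(2-u-v-(u-v)^2\big). \tag{8}$$

*The case $u=1$.* Here $v'=-v^2(1-v)$. If $v<0$, then $v$ eventually falls below $-1$, and $x_3$ becomes dominant. If $0\le v\le1$, this persists and no constant is ever dominant.

For $v\in\{0,1\}$, the flow is stationary by (2). For $0<v<1$, we have $v\to0$. Since $x_1^3v=\lambda_1\lambda_2\lambda_3$, we get $x_1\to\infty$, and (8) reads $dx_1/d\tau=\frac23\lambda_1\lambda_2\lambda_3(1-v)$. This gives (a).

If $u<1$ and $v\ge0$, then $x_1$ is dominant. It remains to treat the invariant region $0\le u<1$, $v<0$.

*The zero set of (7).* Put $P=(1-z)(1-uz)(1-vz)$. The integral in (7) equals $\lambda_1^{-2}F(u,v)$, where
$$F=\int_{1/v}^1\frac{z\,dz}{\sqrt P}=\frac{2}{\sqrt{|v|}}\int_0^{\pi/2}\frac{z(\theta)\,d\theta}{\sqrt{1-uz(\theta)}},\qquad z(\theta)=\cos^2\theta+v^{-1}\sin^2\theta .$$
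The last integral is analytic in $u$ and $w=1/v$. Its $w$-derivative is positive, because
$$\partial_z\big(z(1-uz)^{-1/2}\big)=(1-uz/2)(1-uz)^{-3/2}>0 .$$
It is positive at $w=0$ and tends to $-\infty$ as $w\to-\infty$. So $\{F=0\}$ is an analytic graph $v=\varphi(u)$. Setting $u=0$ gives $\varphi(0)=-1$.

*The evolution of $F$.* Put
$$\sigma=1+u+v,\qquad V=(z-1)(\sigma-2uvz),\qquad\kappa=2+2uv-\tfrac12\sigma^2 .$$
For each of $c=1,u,v$, equation (3) gives
$$(\partial_s+V\partial_z)(1-cz)=(c\sigma-2uvz)(1-cz).$$
So $(\partial_s+V\partial_z)P=(\sigma^2-6uvz)P$, and therefore
$$\partial_s\frac{z}{\sqrt P}+\partial_z\frac{zV}{\sqrt P}
=\frac{V+zV_z-\frac z2(\sigma^2-6uvz)}{\sqrt P}
=\frac{P_z+\kappa z}{\sqrt P}.$$

Integrate over a loop in $\mathbb C$, locally fixed in $s$, that surrounds $[1/v,1]$ and no other zero of $P$. On this loop $\sqrt P$ is single-valued. So the $z$-derivatives, including $P_z/\sqrt P=2\,\partial_z\sqrt P$, integrate to zero. The integral of $z/\sqrt P$ is $\pm2F$. Hence
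$$F'=\kappa F. \tag{9}$$

*Conclusion.* In our region $u'\le-u(1-u)$. So $u$ is nonincreasing, and $u\to0$ on every orbit that exists for all $s\ge0$.

If $F=0$ initially, then by (9) the orbit stays on a compact part of the graph of $\varphi$, and it tends to $(0,-1)$. By Lemma 1, a metric in $\mathcal U$ has one $|x_i|$ tending to $\infty$ and the other two tending to $0$. This is incompatible with $(u,v)\to(0,-1)$, so $g_0\notin\mathcal U$.

Conversely, if $g_0\notin\mathcal U$, the orbit stays in $\Delta$ by Lemma 2. Since $u\to0$, it tends to $(0,-1)$. Then $F\to0$ and $\kappa\to2$, which by (9) forces $F\equiv0$.

Finally, along these orbits (8) gives $(\log x_1)'\to\frac23$ and $d(x_1^{-2})/d\tau\to-\frac83$. Hence $x_1\to\infty$, $T_b<\infty$ and $x_1^{-2}\sim\frac83(T_b-\tau)$. ∎

Expanding (7) gives $\varphi(u)=-1+\frac12u+\frac3{64}u^3+O(u^4)$. This agrees with the Taylor approximation of the trajectory $T_{2,3}$ in [GP], where no explicit formula was found.
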